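\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[The spectral pair at a fixed energy]{The spectral pair for integrable complex potentials: a proof at a fixed energy}
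\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and \v{S}tampach expressed the spectral pair of a half-line Schr\"odinger operator with a complex potential $q\in L^1(\bbR_+)$ through the Jost solutions of a $2\times2$ system. We give a short proof of their formulas, for all such $q$ and all boundary parameters. The proof uses the Jost solutions at one real energy only. We multiply them by $\ee^{-tx}$ and read off the boundary value of the $M$-function from Green's identity as $t\to0$. Neither continuation to complex energies nor continuity in the energy is required.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $m$-function and the Jost solution}
Let us first look at the classical situation. Take a \emph{real} integrable function $q$ on $\bbR_+=(0,\infty)$ and consider $-\dd^2/\dd x^2+q$ with the Dirichlet condition at zero. Its $m$-function is $m(z)=\chi'(0)/\chi(0)$, where $\chi$ is the $L^2$-solution at the non-real energy $z$. At an energy $\lambda=k^2$ with $k>0$ there is a Jost solution $f(x)=\ee^{\ii kx}+o(1)$, $x\to\infty$, and
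\begin{equation}
m(\lambda+\ii0)=\frac{f'(0)}{f(0)},
\qquad
\frac{\dd\sigma}{\dd\lambda}(\lambda)=\frac{k}{\pi\abs{f(0)}^2},
\label{eq:classical}
\end{equation}
where $\sigma$ is the spectral measure. The second formula follows from the first by computing a Wronskian. The usual proof of the first is to construct $f$ for complex $k$, identify it with $\chi$, and check that it is continuous in $k$ up to the real axis.

\subsection{Complex potentials: overview}
Now let $H$ be the operator
\begin{equation}
Hf=-f''+qf,\qquad f'(0)+\alpha f(0)=0,
\label{eq:H}
\end{equation}
with \emph{complex} $q\in L^1(\bbR_+)$ and $\alpha\in\bbC\cup\{\infty\}$, where $\alpha=\infty$ stands for $f(0)=0$. The role of $\sigma$ is then played by the \emph{spectral pair} $(\nu,\psi)$ of Pushnitski and \v{S}tampach \cite{PS1}, which is defined through a self-adjoint $2\times2$ system. The main theorem of their subsequent paper \cite[Theorem~3.5]{PS2} is the counterpart of \eqref{eq:classical} for $(\nu,\psi)$. It is Theorem~\ref{thm:main} below.

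The proof in \cite{PS2} takes the usual route through complex $k$. The system has four modes $\ee^{\pm kx}$, $\ee^{\pm\ii kx}$, whose order of growth changes across Stokes lines, and the real axis is one of these lines. Accordingly, the Jost solutions are constructed in a sector, analysed separately on its boundary, shown to be continuous in $k$ on the closed sector, and matched with the $L^2$-solutions.

\medskip
\emph{Our purpose is to prove the formulas for $(\nu,\psi)$ at a point $\lambda>0$ using only the behaviour, as $x\to\infty$, of the solutions at that same point $\lambda$.}
\medskip

The idea is visible in the scalar case. For the Jost solution $f$ and $t>0$,
\[
\Bigl(-\frac{\dd^2}{\dd x^2}+q-z\Bigr)(\ee^{-tx}f)
=\ee^{-tx}\bigl(2t(f'-\ii kf)-t^2f\bigr),
\qquad z=k^2+2\ii kt.
\]
Since $f'-\ii kf\to0$ at infinity, the right-hand side has $L^2$-norm $o(t^{1/2})$. This is just small enough for $\ee^{-tx}f$ to replace $\chi$ in the computation of $m(z)$. The argument does not involve the other solutions of the equation, so the presence of a growing mode does not affect it. Its matrix version, Lemma~\ref{lma:damp}, replaces all the analysis at complex $k$.

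We also prove the other two main results of \cite{PS2}: the existence of the Jost solutions and the scattering form of the formulas (Theorems~3.1 and~3.7 there). We do not revisit the accumulation of eigenvalues, the Born approximation or the inverse problem. No statement of \cite{PS1,PS2} is used without proof. Beyond textbook material, we rely on the facts from \cite{DG} that are needed to define the operator, and on the converse of Fatou's theorem \cite{Loomis}. The latter serves only to obtain the density at every point rather than almost everywhere.

\subsection{Related work}
Extracting spectral information from solutions at a fixed real energy is the theme of subordinacy theory \cite{GP,JL}. The work closest in spirit to Lemma~\ref{lma:damp} is that of Al-Naggar and Pearson \cite{AP}, which links the absolutely continuous spectrum of a scalar Sturm--Liouville operator to an asymptotic condition on a complex solution at a real energy. We do not know of an earlier statement of the lemma, but its ingredients are familiar. Cutting off a generalised eigenfunction is the device behind Shnol's theorem, and the identities \eqref{eq:key}, \eqref{eq:ImM} are standard for Weyl functions, see \cite[Chapter~2]{BHS}. For higher order equations, the established approach is asymptotic integration uniform in a complex spectral parameter, see e.g.\ \cite{BH}. We need no such uniformity.

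The existence proof in Section~\ref{sec:jost} is Levinson's argument \cite{Lev}, \cite[Chapter~3]{CL}, which also underlies the construction in \cite{PS2}. With $k$ fixed, it needs no division into cases. The symmetry arguments and the Wronskian computations in Sections~\ref{sec:density} and~\ref{sec:scat} are those of \cite{PS1,PS2}, written in matrix form. The formula for the point masses goes back to \cite{PS1}.

\subsection{The structure of the paper}
Section~\ref{sec:frame} contains the definitions and Section~\ref{sec:results} the statements. The Jost solutions are constructed in Section~\ref{sec:jost}. The main theorem is proved in Section~\ref{sec:proof}, and its scattering form in Section~\ref{sec:scat}. The routine facts behind the definition of $(\nu,\psi)$ are verified in the Appendix.

\subsection{Matrix and vector notation}
We mostly keep the notation of \cite{PS2}. Thus $\{a,b\}$ is the matrix with columns $a$, $b$, and
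\[
\epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad
e_\pm=\begin{pmatrix}1\\ \pm1\end{pmatrix},\qquad
\epsilon e_\pm=\pm e_\pm .
\]
For a square matrix, $\Re M=(M+M^*)/2$ and $\Im M=(M-M^*)/(2\ii)$. We write $\abs{\cdot}$ for the Euclidean (Hilbert--Schmidt) norm of a vector or a matrix, and $\norm{\cdot}$ for the corresponding $L^2(\bbR_+)$-norm. For vector- or matrix-valued functions we set
\[
\jap{F,G}=\int_0^\infty G(x)^*F(x)\,\dd x,
\quad\text{ so that }\quad
\abs{\jap{F,G}}\leq\norm{F}\norm{G}.
\]
Operators act on matrix-valued functions column by column.

\section{The hermitisation and the spectral pair}\label{sec:frame}

\subsection{The operator $\bH$}
From now on, $q\in L^1(\bbR_+)$ and $\alpha\in\bbC\cup\{\infty\}$ are arbitrary. Put
\[
\tau F=-\epsilon F''+QF,\qquad Q=\begin{pmatrix}0&q\\ \overline q&0\end{pmatrix}.
\]
Let $\calD$ consist of all $F\in L^2(\bbR_+;\bbC^2)$ such that $F$, $F'$ are locally absolutely continuous on $[0,\infty)$ and $\tau F\in L^2$. For scalar functions, set
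\[
\ell_\alpha(f)=\frac{\overline\alpha f'(0)-f(0)}{\sqrt{1+\abs{\alpha}^2}},
\qquad
\ell_\alpha^\perp(f)=\frac{f'(0)+\alpha f(0)}{\sqrt{1+\abs{\alpha}^2}}
\]
if $\alpha\neq\infty$, and $\ell_\infty(f)=f'(0)$, $\ell^\perp_\infty(f)=f(0)$. For $F$ with components $F_1$, $F_2$, set
\[
L_\alpha(F)=\begin{pmatrix}\ell_{\overline\alpha}(F_1)\\ \ell_\alpha(F_2)\end{pmatrix},
\qquad
L_\alpha^\perp(F)=\begin{pmatrix}\ell^\perp_{\overline\alpha}(F_1)\\ \ell^\perp_\alpha(F_2)\end{pmatrix}.
\]
Prescribing these two vectors is equivalent to prescribing $F(0)$ and $F'(0)$. Note that the conjugation $F\mapsto\epsilon\overline F$ commutes with $\tau$, $L_\alpha$ and $L_\alpha^\perp$.

The Wronskian $[F,G]=G^*\epsilon F'-(G')^*\epsilon F$ has derivative $(\tau G)^*F-G^*\tau F$. In particular, it is constant for two solutions at the same real energy. Substituting the definitions, one finds
\begin{equation}
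[F,G](0)=L_\alpha^\perp(G)^*\epsilon L_\alpha(F)-L_\alpha(G)^*\epsilon L_\alpha^\perp(F).
\label{eq:W0}
\end{equation}

\begin{proposition}\label{prp:sa}
The restriction $\bH$ of $\tau$ to $\{F\in\calD:L_\alpha^\perp(F)=0\}$ is self-adjoint, and
\begin{equation}
\jap{\tau F,G}-\jap{F,\tau G}=[F,G](0),\qquad F,G\in\calD.
\label{eq:green}
\end{equation}
\end{proposition}

In block form, $\bH=\left(\begin{smallmatrix}0&H\\H^*&0\end{smallmatrix}\right)$ is the \emph{hermitisation} of \eqref{eq:H}. This proposition and the next two are proved in the Appendix.

\subsection{The $M$-function}
\begin{proposition}\label{prp:X}
For each $z\in\bbC\setminus\bbR$, the equation $\tau X=zX$ has exactly one square-integrable $2\times2$ matrix solution $X=X_z$ with $L_\alpha^\perp(X_z)=\epsilon$.
\end{proposition}

The \emph{$M$-function} is $M(z)=L_\alpha(X_z)$. This agrees with the definition $X_z=\Theta-\Phi M(z)$ of \cite{PS2}, where $\Phi$ and $\Theta$ are the matrix solutions with
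\begin{equation}
L_\alpha(\Phi)=-I,\quad L_\alpha^\perp(\Phi)=0,\qquad
L_\alpha(\Theta)=0,\quad L_\alpha^\perp(\Theta)=\epsilon.
\label{eq:Phi}
\end{equation}

Take $G=X_{\overline z}$ in \eqref{eq:W0} and \eqref{eq:green}. For $F=X_z$ this gives $M(\overline z)^*=M(z)$. For general $F$ it then gives
\begin{equation}
L_\alpha(F)-M(z)\epsilon L_\alpha^\perp(F)=\jap{(\tau-z)F,X_{\overline z}},\qquad F\in\calD.
\label{eq:key}
\end{equation}
The special case $F=X_{\overline z}$ reads
\begin{equation}
\Im M(z)=(\Im z)\jap{X_{\overline z},X_{\overline z}}.
\label{eq:ImM}
\end{equation}

\subsection{The spectral pair}
Let $P$ be the projection-valued measure of $\bH$.

\begin{proposition}\label{prp:Sigma}
The $M$-function has the Herglotz representation
\[
M(z)=\Re M(\ii)+\int_\bbR\Bigl(\frac1{s-z}-\frac{s}{1+s^2}\Bigr)\dd\Sigma(s)
\]
with the non-negative matrix-valued measure
\begin{equation}
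\dd\Sigma(s)=(1+s^2)\jap{P(\dd s)X_\ii,X_\ii}.
\label{eq:Sigma}
\end{equation}
There are an even measure $\nu$ and an odd function $\psi$, $\abs{\psi}\leq1$, such that
\begin{equation}
\dd\Sigma=\begin{pmatrix}1&\psi\\ \overline\psi&1\end{pmatrix}\dd\nu.
\label{eq:pair}
\end{equation}
\end{proposition}

By definition, $(\nu,\psi)$ is the \emph{spectral pair} of $H$. To give a meaning to values at individual points, we understand $\frac{\dd\nu}{\dd\lambda}(\lambda)$ and $\psi(\lambda)$ as the limits of $\nu(\Delta)/\abs{\Delta}$ and $\Sigma_{12}(\Delta)/\nu(\Delta)$ as an open interval $\Delta\ni\lambda$ shrinks to $\lambda$. The existence of these limits is part of the assertions below.

\section{Main results}\label{sec:results}

The statements of this section are due to Pushnitski and \v{S}tampach \cite{PS2}.

\subsection{The Jost solutions}
Write $v_{\pm1}=e_-$ and $v_{\pm\ii}=e_+$.

\begin{theorem}\label{thm:jost}
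For every $k\in\bbC\setminus\{0\}$, the equation $\tau F=k^2F$ has a basis of solutions $\bF_j$, $j\in\{\pm1,\pm\ii\}$, such that
\begin{equation}
\bF_j(x)=\ee^{jkx}(v_j+o(1)),\qquad
\bF_j'(x)=\ee^{jkx}(jkv_j+o(1)),\qquad x\to\infty.
\label{eq:jost}
\end{equation}
\end{theorem}

\begin{proposition}\label{prp:e}
Let $k>0$. Then \eqref{eq:jost} determines $\bF_{-1}$ uniquely, and $\bF_{\pm\ii}$ up to adding multiples of $\bF_{-1}$. We have
\begin{equation}
\bF_{-1}=\begin{pmatrix}\overline\be\\-\be\end{pmatrix},
\label{eq:e}
\end{equation}
where $\be$ is the only solution of $-\be''+q\be=-k^2\overline\be$ with $\be(x)=\ee^{-kx}(1+o(1))$. The number $k^2$ is an eigenvalue of $\bH$ precisely when $\ell_\alpha^\perp(\be)=0$, and then the eigenspace is spanned by $\bF_{-1}$.
\end{proposition}

\subsection{Formulas for the spectral pair}
In view of the parity of $\nu$ and $\psi$, we consider positive energies only.

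\begin{theorem}\label{thm:main}
Let $q\in L^1(\bbR_+)$, $\alpha\in\bbC\cup\{\infty\}$ and $\lambda=k^2$ with $k>0$.
\begin{enumerate}[\rm (i)]
\item
If $\lambda$ is not an eigenvalue of $\bH$, then $\det\{L_\alpha^\perp(\bF_{+\ii}),L_\alpha^\perp(\bF_{-1})\}$ is non-zero and independent of the choice of $\bF_{+\ii}$, and
\begin{equation}
\frac{\dd\nu}{\dd\lambda}(\lambda)=\frac{2k}{\pi}
\frac{\abs{\ell_\alpha^\perp(\be)}^2}{\abs{\det\{L_\alpha^\perp(\bF_{+\ii}),L_\alpha^\perp(\bF_{-1})\}}^2},
\qquad
\psi(\lambda)=\frac{\ell_\alpha^\perp(\be)}{\overline{\ell_\alpha^\perp(\be)}}.
\label{eq:ac}
\end{equation}
\item
If $\lambda$ is an eigenvalue of $\bH$, then $\ell_\alpha(\be)\neq0$ and
\begin{equation}
\nu(\{\lambda\})=\frac{\abs{\ell_\alpha(\be)}^2}{2\norm{\be}^2},
\qquad
\psi(\lambda)=-\frac{\overline{\ell_\alpha(\be)}}{\ell_\alpha(\be)}.
\label{eq:pp}
\end{equation}
\end{enumerate}
\end{theorem}

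The singular part of a measure is carried by the set where its derivative is infinite \cite[Theorem~7.15]{Rudin}, and $\bH$ has at most countably many eigenvalues. So (i) implies that $\nu$ has no singular continuous part, and the theorem describes $(\nu,\psi)$ completely on $\bbR\setminus\{0\}$.

\subsection{The scattering form}
Let $\Phi$ be the solution \eqref{eq:Phi} at $\lambda=k^2$, $k>0$. Having chosen the Jost solutions, define the rows $\gamma_j=(\gamma_j^1,\gamma_j^2)$ by
\begin{equation}
\Phi=\sum_{j\in\{\pm1,\pm\ii\}}\bF_j\gamma_j,
\label{eq:gamma}
\end{equation}
and put
\[
\Gamma_+=\gamma_{+1}^2\gamma_{+\ii}^1-\gamma_{+1}^1\gamma_{+\ii}^2,
\qquad
\Gamma_-=\gamma_{-1}^1\gamma_{-\ii}^2-\gamma_{-\ii}^1\gamma_{-1}^2.
\]

\begin{theorem}\label{thm:scat}
Let $\lambda=k^2$ with $k>0$.
\begin{enumerate}[\rm (i)]
\item
If $\lambda$ is not an eigenvalue of $\bH$, then $\gamma_{+1}$ and $\Gamma_+$ do not depend on the choice of the Jost solutions, $\gamma_{+1}^2=-\overline{\gamma_{+1}^1}\neq0$, $\Gamma_+\neq0$, and
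\[
\frac{\dd\nu}{\dd\lambda}(\lambda)=\frac{\abs{\gamma_{+1}^1}^2}{8\pi k\abs{\Gamma_+}^2},
\qquad
\psi(\lambda)=\frac{\overline{\gamma_{+1}^1}}{\gamma_{+1}^1}.
\]
\item
If $\lambda$ is an eigenvalue of $\bH$, then $\gamma_{+1}=0$, while $\gamma_{\pm\ii}$ and $\Gamma_-$ do not depend on the choice of the Jost solutions. The four numbers $\gamma_{\pm\ii}^1$, $\gamma_{\pm\ii}^2$ have the same non-zero modulus, $\gamma_{\pm\ii}^2=\overline{\gamma_{\mp\ii}^1}$, $\Gamma_-\neq0$, and
\[
\nu(\{\lambda\})=\frac{\abs{\gamma_{+\ii}^1}^2}{2\norm{\be}^2\abs{\Gamma_-}^2},
\qquad
\psi(\lambda)=-\frac{\gamma_{-\ii}^2}{\gamma_{-\ii}^1}.
\]
\end{enumerate}
\end{theorem}

\section{The Jost solutions at a fixed energy}\label{sec:jost}

\subsection{Proof of Theorem~\ref{thm:jost}}
Only $k>0$ is needed later, but the argument is the same for all $k\neq0$. For the column $Y=(F,F'/k)\in\bbC^4$, the equation $\tau F=k^2F$ becomes
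\[
Y'=kUY+k^{-1}RY,\qquad
U=\begin{pmatrix}0&I\\-\epsilon&0\end{pmatrix},\quad
R=\begin{pmatrix}0&0\\ \epsilon Q&0\end{pmatrix}.
\]
The matrix $U$ is unitary, with eigenvalues $j\in\{\pm1,\pm\ii\}$ and eigenvectors $u_j=(v_j,jv_j)$. The operator norm of $R(x)$ is $\abs{q(x)}$. Fix $j$ and put $Y=\ee^{jkx}w$ and $N=k(U-jI)$. We have to find a solution of
\begin{equation}
w'=Nw+k^{-1}Rw
\label{eq:w}
\end{equation}
that tends to $u_j$ at infinity.

Let $\Pi$ be the spectral projection of the normal matrix $N$ for the open left half-plane, and let
\[
K(x)=\ee^{xN}\Pi\quad(x>0),\qquad K(x)=\ee^{xN}(\Pi-I)\quad(x<0).
\]
Then $K(x)$ has operator norm at most one, and $K(x)\to0$ as $x\to+\infty$. Choose $r\geq0$ with $\int_r^\infty\abs{q}\leq\abs{k}/2$. By the contraction principle, the equation
\begin{equation}
w(x)=u_j+\frac1k\int_r^\infty K(x-y)R(y)w(y)\,\dd y,\qquad x\geq r,
\label{eq:int}
\end{equation}
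has a bounded continuous solution. It satisfies \eqref{eq:w}, because $Nu_j=0$, $K'=NK$ away from zero, and $K$ jumps by $I$ at zero. It tends to $u_j$ by dominated convergence. Extending it to $[0,\infty)$ by \eqref{eq:w}, we obtain $\bF_j$. The four solutions are linearly independent because the limits $u_j$ are. \qed

\subsection{Proof of Proposition~\ref{prp:e}}
Suppose that $\sum_jc_j\bF_j$ tends to zero at infinity or belongs to $L^2$. By \eqref{eq:jost}, first $c_{+1}=0$, and then the periodic function $c_{+\ii}\ee^{\ii kx}+c_{-\ii}\ee^{-\ii kx}$ must vanish. So every such solution is a multiple of $\bF_{-1}$. This proves the uniqueness claims for $\bF_{-1}$ and $\bF_{\pm\ii}$.

The solution $-\epsilon\overline{\bF_{-1}}$ has the same asymptotics as $\bF_{-1}$ and therefore equals it, which is \eqref{eq:e}. For vectors of this form, $\tau F=k^2F$ is equivalent to the stated equation for $\be$. Hence $\be$ is unique too. Finally,
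\begin{equation}
L_\alpha^\perp(\bF_{-1})=\begin{pmatrix}\overline p\\-p\end{pmatrix},\quad
L_\alpha(\bF_{-1})=\begin{pmatrix}\overline h\\-h\end{pmatrix},
\quad\text{where } p=\ell_\alpha^\perp(\be),\ h=\ell_\alpha(\be),
\label{eq:ph}
\end{equation}
so $\bF_{-1}\in\Dom\bH$ if and only if $p=0$. \qed

\section{Computation of the spectral pair}\label{sec:proof}

\subsection{The damping lemma}
The following lemma is the main step.

\begin{lemma}\label{lma:damp}
Let $k>0$ and let $E$ be a bounded $2\times2$ matrix solution of $\tau E=k^2E$ satisfying the radiation condition
\begin{equation}
g(x):=\epsilon E'(x)-\ii kE(x)\to0,\qquad x\to\infty.
\label{eq:rad}
\end{equation}
Put $B=L_\alpha^\perp(E)$ and $C=L_\alpha(E)$. If $B$ is invertible, then
\[
\lim_{\eta\to0+}M(k^2+\ii\eta)=CB^{-1}\epsilon.
\]
\end{lemma}

\begin{proof}
Let $t\to0+$, and set $E_t(x)=\ee^{-tx}E(x)$ and $z=k^2+2\ii kt$. Differentiation gives
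\[
(\tau-z)E_t=\ee^{-tx}(2tg-t^2\epsilon E).
\]
The function $g$ is continuous and tends to zero, so by dominated convergence
\[
\norm{\ee^{-tx}g}^2=\frac1t\int_0^\infty\ee^{-2y}\abs{g(y/t)}^2\,\dd y=o(1/t).
\]
Also $\norm{E_t}^2=O(1/t)$. Thus the columns of $E_t$ lie in $\calD$, and
\[
\norm{(\tau-z)E_t}=o(t^{1/2}).
\]
On the other hand, taking the trace in \eqref{eq:ImM}, we get
\[
\norm{X_{\overline z}}^2=\frac{\operatorname{tr}\Im M(z)}{2kt}\leq\frac{\abs{M(z)}}{kt}.
\]
Now apply \eqref{eq:key} to $E_t$ and use the Cauchy--Schwarz inequality. The powers of $t$ cancel:
\[
\abs{L_\alpha(E_t)-M(z)\epsilon L_\alpha^\perp(E_t)}\leq o(1)\abs{M(z)}^{1/2}.
\]
Since $E_t(0)=E(0)$ and $E_t'(0)=E'(0)-tE(0)$, we have $L_\alpha(E_t)\to C$ and $L_\alpha^\perp(E_t)\to B$. Multiplying on the right by $L_\alpha^\perp(E_t)^{-1}\epsilon$, we obtain
\[
\abs{M(z)-CB^{-1}\epsilon}\leq o(1)\bigl(1+\abs{M(z)}^{1/2}\bigr).
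\]
This inequality forces $M(z)$ to stay bounded, and then its right-hand side tends to zero.
\end{proof}

\begin{remark*}
The integrability of $q$ on the whole half-line enters this lemma only through Proposition~\ref{prp:sa}. Jost solutions at other energies need not even exist.
\end{remark*}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:density}
Take $E=\{\bF_{+\ii},\bF_{-1}\}$, and define $B$ and $C$ as in the lemma. Adding a multiple of $\bF_{-1}$ to $\bF_{+\ii}$ does not change $\det B$. By \eqref{eq:jost}, $E$ is bounded and satisfies \eqref{eq:rad}, and
\[
[E,E]=2\ii kE^*E+o(1)\to4\ii k\,e_1e_1^*,\qquad x\to\infty.
\]
The Wronskian is constant, so \eqref{eq:W0} gives
\begin{equation}
B^*\epsilon C-C^*\epsilon B=4\ii k\,e_1e_1^*.
\label{eq:flux}
\end{equation}

Suppose $Bc=0$ for some $c\in\bbC^2$. Multiplying \eqref{eq:flux} by $c^*$ on the left and by $c$ on the right, we get $c_1=0$. The second column of $B$ is $(\overline p,-p)^{\mathsf T}$ by \eqref{eq:ph}, and $p\neq0$ because $\lambda$ is not an eigenvalue. Hence $c_2=0$ as well, and $B$ is invertible.

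By Lemma~\ref{lma:damp}, the limit $M(\lambda+\ii0)$ exists and $C=M(\lambda+\ii0)\epsilon B$. Inserting this into \eqref{eq:flux}, we find
\[
\Im M(\lambda+\ii0)=2k\,b^*b,
\qquad
b=e_1^*B^{-1}\epsilon=-\frac{(\overline p,\ p)}{\det B},
\]
that is,
\begin{equation}
\Im M(\lambda+\ii0)=\frac{2k}{\abs{\det B}^2}
\begin{pmatrix}\abs{p}^2&p^2\\ \overline p^{\,2}&\abs{p}^2\end{pmatrix}.
\label{eq:dens}
\end{equation}

It remains to recall a classical fact. \emph{If a scalar Herglotz function $m$ has a finite vertical limit $m(\lambda+\ii0)$, then the distribution function of its measure is differentiable at $\lambda$, with derivative $\pi^{-1}\Im m(\lambda+\ii0)$.} Indeed, the limit is non-tangential by Lindel\"of's theorem for the bounded function $1/(m+\ii)$, and for non-tangential limits of the positive harmonic function $\Im m$ the assertion is Loomis's theorem \cite{Loomis}.

We apply this to $c^*M(z)c$, $c\in\bbC^2$, and polarise. It follows that $\frac{\dd\Sigma}{\dd\lambda}(\lambda)$ exists and equals $\pi^{-1}$ times the matrix \eqref{eq:dens}. Comparison with \eqref{eq:pair} gives \eqref{eq:ac}. \qed

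\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Now $p=0$, and so $h\neq0$, since the Cauchy data of $\bF_{-1}$ cannot vanish. Identity \eqref{eq:key} with $z=-\ii$ gives
\[
L_\alpha(\bF_{-1})=(\lambda+\ii)\jap{\bF_{-1},X_\ii}.
\]
As $P(\{\lambda\})$ is the projection onto the span of $\bF_{-1}$, formulas \eqref{eq:Sigma} and \eqref{eq:ph} yield
\[
\Sigma(\{\lambda\})
=(1+\lambda^2)\frac{\jap{\bF_{-1},X_\ii}\jap{\bF_{-1},X_\ii}^*}{\norm{\bF_{-1}}^2}
=\frac1{2\norm{\be}^2}\begin{pmatrix}\abs{h}^2&-\overline h^{\,2}\\-h^2&\abs{h}^2\end{pmatrix}.
\]
This is \eqref{eq:pp}. \qed

\begin{remark*}
Although we have not needed it, the expressions \eqref{eq:ac} are continuous in $\lambda$. For real $k\geq\delta>0$, the projection $\Pi$ does not depend on $k$, and one $r$ serves for all $k$. The iterates of \eqref{eq:int} are then continuous in $k$ at each $x$, by dominated convergence, and they converge uniformly. So the Cauchy data of $\bF_j$ at $r$, and hence at $0$, are continuous in $k$.
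\end{remark*}

\section{The scattering form of the formulas}\label{sec:scat}

We keep the notation $E=\{\bF_{+\ii},\bF_{-1}\}$, $B=L_\alpha^\perp(E)$ and \eqref{eq:ph}.

\subsection{A Wronskian identity}
Letting $x\to\infty$, we obtain from \eqref{eq:jost}
\begin{gather*}
[\bF_{+1},\bF_{-1}]=-4k,\qquad [\bF_j,\bF_{-1}]=0\quad(j\neq+1),\\
[\bF_{+\ii},\bF_{+\ii}]=4\ii k,\qquad [\bF_{-\ii},\bF_{+\ii}]=[\bF_{-1},\bF_{+\ii}]=0.
\end{gather*}
Computing $[\Phi,E]$ once from \eqref{eq:W0} and once from \eqref{eq:gamma}, we get
\[
-B^*\epsilon=
\begin{pmatrix}4\ii k&[\bF_{+1},\bF_{+\ii}]\\0&-4k\end{pmatrix}
\begin{pmatrix}\gamma_{+\ii}^1&\gamma_{+\ii}^2\\ \gamma_{+1}^1&\gamma_{+1}^2\end{pmatrix}.
\]
The second row and the determinant of this identity are
\begin{equation}
4k\gamma_{+1}=(-\overline p,\ p),\qquad \overline{\det B}=16\ii k^2\Gamma_+.
\label{eq:gp}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:scat}}
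Part (i) follows by substituting \eqref{eq:gp} into Theorem~\ref{thm:main}(i).

In part (ii) we have $p=0$. Hence $\gamma_{+1}=0$ and
\[
\Phi(x)=e_+\bigl(\ee^{\ii kx}\gamma_{+\ii}+\ee^{-\ii kx}\gamma_{-\ii}\bigr)+o(1),\qquad x\to\infty,
\]
so $\gamma_{\pm\ii}$ are determined by $\Phi$. The solutions $\Phi$ and $\epsilon\overline\Phi\epsilon$ have the same Cauchy data and thus coincide. This gives $\gamma_{\pm\ii}^2=\overline{\gamma_{\mp\ii}^1}$. For the same reason $\bF_{-1}=-\Phi L_\alpha(\bF_{-1})$, and comparing coefficients in \eqref{eq:gamma} we find
\[
\overline h\gamma_{\pm\ii}^1=h\gamma_{\pm\ii}^2,
\qquad
h\gamma_{-1}^2-\overline h\gamma_{-1}^1=1.
\]
Since $h\neq0$, the four numbers $\gamma_{\pm\ii}^1$, $\gamma_{\pm\ii}^2$ have the same modulus. It is not zero, for otherwise the two independent columns of $\Phi$ would both be multiples of $\bF_{-1}$. The last display also gives
\[
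\overline h/h=\gamma_{-\ii}^2/\gamma_{-\ii}^1,
\qquad
\overline h\,\Gamma_-=-\gamma_{-\ii}^2.
\]
So $\Gamma_-$ is non-zero and independent of the choices made, and \eqref{eq:pp} turns into the required formulas. \qed

\appendix

\section{The operator $\bH$ and its $M$-function}

Here we check the statements of Section~\ref{sec:frame}. The arguments are standard and do not use Jost solutions.

\subsection{Proof of Proposition~\ref{prp:sa}}
Let $H_{\max}(q)$ be the operator $-\dd^2/\dd x^2+q$ on its maximal domain in $L^2(\bbR_+)$. For $q\in L^1(\bbR_+)$, we quote the following from Derezi\'nski and Georgescu \cite[Theorem~4.4, Propositions~5.1 and~5.15]{DG}.
\begin{enumerate}[\rm (a)]
\item
The restriction of $H_{\max}(q)$ to functions with compact support in $(0,\infty)$ is densely defined, and its adjoint is $H_{\max}(\overline q)$.
\item
If $f\in\Dom H_{\max}(q)$ and $g\in\Dom H_{\max}(\overline q)$, then $f,g\in C^1([0,\infty))$ and $f'\overline g-f\overline{g'}\to0$ at infinity.
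\end{enumerate}
By (b), integration of $[F,G]'$ gives \eqref{eq:green}. Together with \eqref{eq:W0}, this shows that $\bH$ is symmetric. By (a), $\bH$ is densely defined and $\bH^*$ is a restriction of $\tau|_{\calD}$. Thus any $G\in\Dom\bH^*$ satisfies $L_\alpha^\perp(G)^*\epsilon L_\alpha(F)=0$ for all $F\in\Dom\bH$. Elements of $\calD$ can have arbitrary Cauchy data: multiply a solution of $\tau F=0$ by a smooth cut-off function. Hence $L_\alpha^\perp(G)=0$, i.e.\ $G\in\Dom\bH$. \qed

\subsection{Proof of Proposition~\ref{prp:X}}
Take any matrix function $Y$ with columns in $\calD$ and $L_\alpha^\perp(Y)=\epsilon$. Then
\begin{equation}
X_z=Y-(\bH-z)^{-1}(\tau-z)Y
\label{eq:Xz}
\end{equation}
has the required properties. It is unique because $z$ is not an eigenvalue of $\bH$. \qed

\subsection{Proof of Proposition~\ref{prp:Sigma}}
Let $\dd\mu(s)=\jap{P(\dd s)X_\ii,X_\ii}$. Apply \eqref{eq:key} at the point $-\ii$ to $F=X_z$, and use \eqref{eq:Xz} with $Y=X_\ii$:
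\[
M(z)-M(\ii)^*=(z+\ii)\jap{X_z,X_\ii}
=\int_\bbR\frac{(z+\ii)(s-\ii)}{s-z}\,\dd\mu(s).
\]
The integrand equals $\ii+(1+s^2)\bigl(\frac1{s-z}-\frac s{1+s^2}\bigr)$, and the case $z=\ii$ shows that $\mu(\bbR)=\Im M(\ii)$. This proves the representation with the measure \eqref{eq:Sigma}.

The matrix $\xi=\diag(1,-1)$ anticommutes with $\tau$ and $\epsilon$, and commutes with $L_\alpha$ and $L_\alpha^\perp$. By the uniqueness of $X_z$, we have $X_{\overline z}=\epsilon\overline{X_z}\epsilon$ and $X_{-z}=-\xi X_z\xi$. Hence
\[
M(z)^*=\epsilon\overline{M(z)}\epsilon,\qquad M(-\overline z)=-\xi M(z)^*\xi.
\]
By Stieltjes inversion, $\Sigma_{11}=\Sigma_{22}$ and $\Sigma(-\Delta)=\xi\Sigma(\Delta)\xi$ for bounded Borel sets $\Delta$. Since $\Sigma\geq0$, we obtain \eqref{eq:pair} with $\nu=\Sigma_{11}$ even, $\psi=\dd\Sigma_{12}/\dd\nu$ odd and $\abs{\psi}\leq1$. \qed

\end{document}
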